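\documentclass{article}
\usepackage[totalwidth=14cm,totalheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\mink}{\R^{d,1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cone}{\mathcal N}
\newcommand{\ord}{\mathcal O}
\newcommand{\adm}{H^1_{\mathrm{adm}}}
\newcommand{\qd}{\hfill{\scriptsize$\square$}}

\title{Geometrically finite flat space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-elementary torsion-free discrete group of isometries of
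$\Hy^d$, and let $\Gamma_\tau$ be a group of isometries of Minkowski space obtained
from $\Gamma$ by adding translations. If $\Gamma$ is convex cocompact, then
$\Gamma_\tau$ is always the holonomy group of a globally hyperbolic flat space-time
with a complete Cauchy hypersurface. T.~Barbot, who proved this, observed that it
fails in the presence of cusps, and asked for the correct statement for
geometrically finite groups.

We answer this question in every dimension. Each cusp of rank one imposes one linear
equation on the translation part, and there is no other condition. We also describe
all the regular domains preserved by $\Gamma_\tau$. Unlike in the convex cocompact
case, their light-like support planes need not vary continuously over the limit set,
and we compute the jump at each cusp. The proof rests on a bound for the translation
part with respect to the causal order.

As an application, every non-elementary torsion-free geometrically finite group of
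isometries of $\Hy^3$ which is not cocompact is the linear holonomy of a non-radiant
space-time of this kind. The corresponding statement for $\Hy^2$ is false.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the holonomy groups of globally hyperbolic flat Lorentzian
manifolds whose Cauchy hypersurfaces are complete but not compact.

Minkowski space $\mink$, $d\geq2$, is $\R^{d+1}$ with the bilinear form
\[
\la X,Y\ra=X_1Y_1+\dots+X_dY_d-X_{d+1}Y_{d+1}~.
\]
The future unit time-like vectors form the hyperbolic space $\Hy^d$. The non-zero
future light-like vectors form a cone $\cone$, whose rays are the points at infinity
of $\Hy^d$.

Throughout, $\Gamma$ is a discrete, torsion-free and non-elementary subgroup of
$\operatorname{SO}^+(d,1)$. A \emph{cocycle} is a map $\tau:\Gamma\to\mink$ with
$\tau_{\alpha\beta}=\tau_\alpha+\alpha\tau_\beta$. The maps
$\gamma_\tau(z)=\gamma z+\tau_\gamma$ then form a group $\Gamma_\tau$, called an
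\emph{affine deformation} of $\Gamma$. It is \emph{radiant} if it fixes a point,
that is, if the class of $\tau$ in $H^1(\Gamma,\mink)$ is zero.

A globally hyperbolic space-time is \emph{Cauchy-complete} if it has a space-like
Cauchy hypersurface whose induced metric is complete. The main flat examples are
quotients of regular domains. A \emph{future regular domain} \cite{Bon05} is a
non-empty set which is the interior of the intersection of the futures of a family
of light-like hyperplanes, not all parallel. Past regular domains are defined
symmetrically. Barbot \cite{Bar05} showed that, up to finite coverings, twisted
products and three explicit elementary families, every Cauchy-complete flat
space-time embeds in the quotient of a regular domain by an affine deformation
$\Gamma_\tau$. To turn this into a classification, one has to know for which cocycles
$\Gamma_\tau$ preserves a regular domain.

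If $\Gamma$ is cocompact, every cocycle has this property. This is due to Mess
\cite{Mes07} for $d=2$; see \cite{Bon05,Bar05} for any $d$. Barbot proved that the
same holds if $\Gamma$ is convex cocompact. He also found that for the group of the
thrice-punctured sphere in $\operatorname{SO}^+(2,1)$, only the radiant deformations
preserve a regular domain. In the introduction of \cite{Bar05} he asked how his
theorem should be extended to geometrically finite groups.

We answer this question in all dimensions, with no restriction on the ranks of the
cusps, on their rotational parts, or on the domain of discontinuity.

The earlier results we know of that allow cusps concern $d=2$. Benedetti and
Bonsante \cite{BB09} describe regular domains of $\R^{2,1}$ by measured geodesic
laminations, and Brunswic \cite{Bru21} studies the space-times attached to surfaces
of finite area. The closest work is that of Nie and Seppi \cite{NS23}. For groups of
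finite covolume acting on a convex cone of $\R^3$, they show that the only
obstructions come from the punctures, and they parametrize the invariant domains by
one number for each puncture. In higher dimension, Ablondi \cite{Abl25,Abl26}
extended the cocompact theory to divisible convex cones.

For convex cocompact groups, and in \cite{NS23}, there is a continuous equivariant
family of light-like hyperplanes over the limit set. For $d\geq3$ such a family may
fail to exist even though $\Gamma_\tau$ preserves a regular domain
(Section~\ref{sub:example}). For this reason we work with bounded families rather
than continuous ones.

\subsection{Main results}

For $x\in\Hy^d$ and $\xi\in\cone$ we set $|\xi|_x=-\la x,\xi\ra>0$. We denote by
$\Lambda\subset\cone$ the cone over the limit set of $\Gamma$, and we put
$\ord=\cone\setminus\Lambda$. Fix $o\in\Hy^d$.

\begin{definition}
A cocycle $\tau$ is \emph{causally bounded} on a set $A\subset\cone$ if there is
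$C>0$ such that
\begin{equation}\label{eq:cb}
|\la\tau_\gamma,\xi\ra|\leq C\,\bigl(|\xi|_o+|\xi|_{\gamma o}\bigr)
\qquad\text{for all }\gamma\in\Gamma,\ \xi\in A~.
\end{equation}
\end{definition}

This does not depend on $o$. For $A=\cone$ it says that the two vectors
$C(o+\gamma o)\pm\tau_\gamma$ lie in the closed future cone.

A cusp of $\Gamma$ is represented by a vector $p\in\cone$ fixed by a parabolic
element. The stabilizer of $p$ is virtually $\Z^k$, and $k\in\{1,\dots,d-1\}$ is the
\emph{rank} of the cusp. If $k=1$ the stabilizer is infinite cyclic.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be geometrically finite and let $\tau$ be a cocycle. The following are
equivalent.
\begin{enumerate}[label=(\arabic*),nolistsep]
\item $\Gamma_\tau$ preserves a future regular domain.
\item $\Gamma_\tau$ preserves a past regular domain.
\item $\Gamma_\tau$ is the holonomy group of a Cauchy-complete flat space-time.
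\item For each cusp of rank one, with fixed vector $p$ and generator $\gamma$, we
have $\la\tau_\gamma,p\ra=0$.
\item $\tau$ is causally bounded on $\cone$.
\end{enumerate}
\end{theorem}

We call such cocycles \emph{admissible}. By (4), their classes form a linear subspace
$\adm(\Gamma)$ of $H^1(\Gamma,\mink)$, whose codimension is at most the number of
cusps of rank one.

The main step is the implication (4)$\Rightarrow$(5). The next statement, valid for
all $\Gamma$, explains why \eqref{eq:cb} is the estimate to look for. When $\Gamma$
is geometrically infinite we do not reduce it to finitely many conditions.

\begin{theorem}\label{thm:general}
The group $\Gamma_\tau$ preserves both a future and a past regular domain if and only
if $\tau$ is causally bounded on $\Lambda$.
\end{theorem}

\subsubsection{The invariant regular domains}

A future regular domain $\Omega$ is determined by its \emph{null support function}
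$\varphi(\xi)=\sup_{z\in\Omega}\la z,\xi\ra$, $\xi\in\cone$. It is
$\Gamma_\tau$-invariant exactly when $\varphi$ is \emph{equivariant}:
\begin{equation}\label{eq:equiv}
\varphi(\gamma\xi)=\varphi(\xi)+\la\tau_\gamma,\gamma\xi\ra~.
\end{equation}
All functions on subcones of $\cone$ are understood to be positively homogeneous of
degree one.

Let $\Gamma$ be geometrically finite, and let $p_1,\dots,p_r$ represent its cusps.
The restriction of an admissible cocycle to the stabilizer of $p_i$ defines a
symmetric endomorphism $Q_i$ of a Euclidean space whose dimension is the rank of the
cusp (Section~\ref{sub:cusps}). Let $\lambda_i^-$ and $\lambda_i^+$ be its least and
greatest eigenvalues.

\begin{theorem}\label{thm:domains}
Let $\Gamma$ be geometrically finite and let $\tau$ be admissible.
\begin{enumerate}[label=(\alph*),nolistsep]
\item The null support functions of all the invariant future regular domains agree,
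over the conical limit points, with one real-valued continuous function $g_\tau$.
\item The cluster values of $g_\tau$ at $p_i$ form the interval
$[\lambda_i^-,\lambda_i^+]$.
\item The map $\varphi\mapsto(\varphi|_\ord,\varphi(p_1),\dots,\varphi(p_r))$ is a
bijection from the invariant future regular domains onto the set of
$(f,s_1,\dots,s_r)$, where $f:\ord\to\R\cup\{+\infty\}$ is equivariant and lower
semi-continuous, and the $s_i$ are real numbers with
\begin{equation}\label{eq:compat}
s_i\leq\lambda_i^-~,\qquad s_i\leq\liminf_{\ord\ni\xi\to p_i}f(\xi)~.
\end{equation}
The second condition is void if $\ord$ is empty.
\end{enumerate}
\end{theorem}

The choice $f=+\infty$, $s_i=\lambda_i^-$ gives the largest invariant future regular
domain $\Omega^+_\tau$. The largest past one is $\Omega^-_\tau=-\Omega^+_{-\tau}$.

\subsubsection{Cauchy-complete flat space-times}

In terms of space-times, the results above read as follows.

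\begin{theorem}\label{thm:spacetimes}
Let $\Gamma$ be geometrically finite. For each class $[\tau]\in\adm(\Gamma)$, the
quotients $\Omega^\pm_\tau/\Gamma_\tau$ are Cauchy-complete flat space-times. Every
Cauchy-complete flat space-time whose linear holonomy is an isomorphism onto $\Gamma$
embeds isometrically in one of them.
\end{theorem}

Barbot's example shows that $\adm(\Gamma)$ can vanish for a non-compact surface. This
does not happen in dimension $3+1$.

\begin{corollary}\label{cor:dim}
Let $d=3$ and let $\Gamma$ be geometrically finite and not cocompact, with Euler
characteristic $\chi$ and with $r_k$ cusps of rank $k$. Then
\[
\dim\adm(\Gamma)\geq-4\chi-r_1+r_2\geq-\chi+r_2>0~.
\]
\end{corollary}

\subsection{Outline of the paper}

Section~\ref{sec:back} collects what we use about regular domains and geometrically
finite groups.

Section~\ref{sec:def} contains the proofs. We encode invariant convex sets by
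equivariant support functions, as Bonsante and Fillastre do in the cocompact case
\cite{BF17}. From that paper we take the observation that the difference of two such
functions is $\Gamma$-invariant, so that homogeneity forces it to vanish at infinity.
Here this remains true at the conical limit points only.

On a cusp group a cocycle grows at most cubically. The cubic term is the obstruction,
and it can occur only in rank one. Without it the growth is at most quadratic, which
is exactly what \eqref{eq:cb} allows. To pass from the cusp groups to $\Gamma$, we
cut a geodesic of $\Hy^d$ into bounded steps and whole cusp excursions, and we sum a
geometric series. A summation of this kind is also used by Filip and Tosatti
\cite{FT23} to construct canonical currents on K3 surfaces. We end with examples of
the obstruction and of the discontinuity.

\subsection{Notations}

\begin{center}
\begin{tabular}{|l|p{4.6cm}||l|p{4.6cm}|}
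\hline
$\cone$ & future light cone, without $0$ & $\gamma_\tau$ & the map
$z\mapsto\gamma z+\tau_\gamma$\\
$\Lambda$ & cone over the limit set & $\varphi$ & null support function\\
$\ord$ & $\cone\setminus\Lambda$ & $\Omega_\varphi$ & regular domain of $\varphi$\\
$|\xi|_x$ & $-\la x,\xi\ra$ & $D(\Sigma)$ & domain of dependence of $\Sigma$\\
$m(\xi)$ & $\inf_{\gamma\in\Gamma}|\xi|_{\gamma o}$ & $P_i$ & stabilizer of $p_i$\\
\hline
\end{tabular}
\end{center}

\section{Regular domains and geometrically finite groups}\label{sec:back}

\subsection{Null support functions}

By a \emph{null support function} we now mean any lower semi-continuous function
$\varphi:\cone\to\R\cup\{+\infty\}$ that is finite on at least two rays. Since
$\{|\xi|_o=1\}$ is compact, there is $C$ with
\begin{equation}\label{eq:lower}
\varphi(\xi)\geq-C|\xi|_o\qquad\text{for all }\xi\in\cone~.
\end{equation}
We set $\Omega_\varphi=\{z\in\mink : \la z,\xi\ra<\varphi(\xi)\text{ for all }
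\xi\in\cone\}$. The following is well known, see \cite{Bar05,BSS23}.

\begin{lemma}\label{lem:dict}
The map $\varphi\mapsto\Omega_\varphi$ is an increasing bijection from null support
functions to future regular domains, with inverse
$\varphi(\xi)=\sup_{z\in\Omega}\la z,\xi\ra$. The domain $\Omega_\varphi$ is
$\Gamma_\tau$-invariant if and only if $\varphi$ satisfies \eqref{eq:equiv}.
\end{lemma}

\begin{proof}
The set $\Omega_\varphi$ is open by semi-continuity and compactness, and it contains
large multiples of $o$ by \eqref{eq:lower}. So it is a regular domain.

Let $\la z,\xi\ra<\varphi(\xi)$. Then $\la z,\eta\ra<\varphi(\eta)$ for $\eta$ near
the ray of $\xi$. Moreover $\la\xi,\eta\ra\leq0$ for all $\eta\in\cone$, with equality
only on that ray. Hence $z+t\xi\in\Omega_\varphi$ for large $t$. As
$\la z+t\xi,\xi\ra=\la z,\xi\ra$, we get
$\sup_{\Omega_\varphi}\la\cdot,\xi\ra=\varphi(\xi)$.

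Conversely, let $\Omega$ be a future regular domain and put
$\varphi(\xi)=\sup_\Omega\la\cdot,\xi\ra$. This is a null support function, and
$\Omega\subset\Omega_\varphi$ because $\Omega$ is open. The open set $\Omega_\varphi$
lies in each half-space defining $\Omega$, so $\Omega=\Omega_\varphi$. The last claim
follows from
$\la\gamma_\tau z,\gamma\xi\ra=\la z,\xi\ra+\la\tau_\gamma,\gamma\xi\ra$.
\end{proof}

The map $z\mapsto-z$ exchanges future and past, and conjugates $\Gamma_\tau$ to
$\Gamma_{-\tau}$. Statements on past domains are therefore obtained by changing the
sign of $\tau$.

\subsection{Complete space-like hypersurfaces}

A space-like hypersurface $\Sigma\subset\mink$ is \emph{entire} if it is a graph over
$\R^d$. Any two of its points are then joined by a space-like segment. Its domain of
dependence $D(\Sigma)$ is the set of points $z$ such that every inextensible causal
curve through $z$ meets $\Sigma$. We will use two known results.

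\begin{proposition}[\cite{Mes07,Bar05}]\label{prop:dev}
Let $M$ be a flat globally hyperbolic space-time with a complete space-like Cauchy
hypersurface $S$. The developing map embeds the universal cover of $S$ as an entire
hypersurface $\Sigma$, and embeds the universal cover of $M$ in $D(\Sigma)$.
\end{proposition}

\begin{theorem}[Bonsante--Seppi--Smillie \cite{BSS23}, Cheng--Yau \cite{CY76}]
\label{thm:cmc}
Let $\Omega$ be a future regular domain. For each $H>0$ there is a unique entire
space-like hypersurface $\Sigma_H$ of constant mean curvature $H$ with
$D(\Sigma_H)=\Omega$. These hypersurfaces are complete, and they form a smooth
foliation of $\Omega$.
\end{theorem}

\begin{corollary}\label{cor:quotient}
If $\Gamma_\tau$ preserves a regular domain $\Omega$, then $\Omega/\Gamma_\tau$ is a
Cauchy-complete flat space-time.
\end{corollary}

\begin{proof}
We may assume that $\Omega$ is a future domain. Each $\Sigma_H$ is invariant by
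uniqueness. The future unit normal of the foliation is a continuous equivariant map
$\Omega\to\Hy^d$, so the action on $\Omega$ is free and properly discontinuous. Then
$\Sigma_1/\Gamma_\tau$ is a complete Cauchy hypersurface of the quotient.
\end{proof}

\subsection{Geometrically finite groups}\label{sub:gf}

Along a unit speed geodesic $c(t)=(\cosh t)x+(\sinh t)v$ of $\Hy^d$ we have
\begin{equation}\label{eq:exp}
|\xi|_{c(t)}=A_+e^t+A_-e^{-t}~,\qquad A_\pm=-\tfrac12\la x\pm v,\xi\ra\geq0~.
\end{equation}
In particular
\begin{equation}\label{eq:harnack}
|\xi|_y\leq e^{\operatorname{dist}(x,y)}|\xi|_x~.
\end{equation}
The sets $\{x:|\xi|_x<\mathrm{const}\}$ are the horoballs centred at $\xi$. We call a
vector of $\Lambda$ conical, or parabolic, if its ray is a conical limit point, or a
parabolic fixed point. The attracting eigenvectors of the loxodromic elements are
conical, and they are dense in $\Lambda$.

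Let $\mathcal C\subset\Hy^d$ be the convex hull of the limit set. If $\Gamma$ is
geometrically finite, then the following hold \cite{Bow93}.
\begin{enumerate}[label=(G\arabic*),nolistsep]
\item Each vector of $\Lambda$ is either conical or parabolic. The parabolic rays form
finitely many orbits, represented by $p_1,\dots,p_r$.
\item The stabilizer $P_i$ of the ray of $p_i$ fixes $p_i$, and acts cocompactly on
the set of the other rays of $\Lambda$.
\item There is a $\Gamma$-invariant family of disjoint open horoballs, one centred at
each parabolic ray, such that the part $X$ of $\mathcal C$ outside these horoballs is
non-empty and $X/\Gamma$ is compact.
\end{enumerate}
In this case we take $o\in X$, and we call $B_i$ the horoball centred at $p_i$. The
function
\[
m(\xi)=\inf_{\gamma\in\Gamma}|\xi|_{\gamma o}
\]
is $\Gamma$-invariant and upper semi-continuous on $\cone$. It vanishes exactly at the
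conical vectors. Indeed, the orbit of $o$ enters every horoball centred at a conical
vector. It avoids the horoballs of (G3). Being contained in $\mathcal C$, it also
avoids the small horoballs centred at a vector of $\ord$.

\section{Affine deformations}\label{sec:def}

\subsection{Loxodromic elements}

In this subsection and the next one, $\Gamma$ need not be geometrically finite. A
loxodromic $\gamma\in\Gamma$ has eigenvectors $\xi_\pm\in\cone$ with
$\gamma\xi_\pm=e^{\pm\ell}\xi_\pm$, $\ell>0$, and $\la\xi_+,\xi_-\ra=-1$. The two
lemmas below are essentially in \cite{Bar05}. We include their short proofs.

\begin{lemma}\label{lem:loxfinite}
An equivariant null support function is finite at $\xi_+$.
\end{lemma}

\begin{proof}
Choose $\eta$ not proportional to $\xi_-$ with $\varphi(\eta)<+\infty$. Then
$e^{-n\ell}\gamma^n\eta$ tends to a positive multiple of $\xi_+$, and
\[
\varphi(\gamma^n\eta)=\varphi(\eta)+\sum_{j=1}^n\la\tau_\gamma,\gamma^j\eta\ra
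=O(e^{n\ell})~.
\]
We conclude by lower semi-continuity.
\end{proof}

\begin{lemma}\label{lem:entire}
If $\Gamma_\tau$ preserves an entire space-like hypersurface $\Sigma$, then
$D(\Sigma)$ is contained in an invariant regular domain, future or past.
\end{lemma}

\begin{proof}
For $\xi\in\cone$ the function $\la\cdot,\xi\ra$ has no critical point on $\Sigma$,
since the normals of $\Sigma$ are time-like.

Let $\gamma$ be loxodromic. There are constants $c_\pm$ such that the functions
$u_\pm=\la\cdot,\xi_\pm\ra-c_\pm$ satisfy $u_\pm\circ\gamma_\tau=e^{\mp\ell}u_\pm$.
For $z\in\Sigma$ put $w_n=\gamma_\tau^nz-z$. The component of $w_n$ orthogonal to
$\xi_+$ and $\xi_-$ is $O(n)$, so
\[
0\leq\la w_n,w_n\ra=4(\cosh n\ell-1)\,u_+(z)u_-(z)+O(n^2)~.
\]
Thus $u_+u_-\geq0$ on $\Sigma$. Suppose that $u_+$ vanishes at $z\in\Sigma$. Near $z$
it changes sign across a hypersurface of $\Sigma$, so $u_-$ vanishes on that
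hypersurface, and $du_-=c\,du_+$ on $T_z\Sigma$ with $c\geq0$. Then $\xi_--c\xi_+$ is
a non-zero normal vector of square $2c\geq0$, which is absurd.

So for each loxodromic element, $\Sigma$ lies in the future or in the past of a
light-like hyperplane orthogonal to $\xi_+$. An entire graph cannot lie above one
hyperplane and below another one which is not parallel to it. Hence the side is always
the same, say the future. Then $\varphi(\xi)=\sup_\Sigma\la\cdot,\xi\ra$ is an
equivariant null support function, and the supremum is never attained. If
$\la z,\xi\ra\geq\varphi(\xi)$, the light-like line $z+\R\xi$ misses $\Sigma$.
Therefore $D(\Sigma)\subset\Omega_\varphi$.
\end{proof}

\subsection{Causally bounded cocycles}

\begin{lemma}\label{lem:phi0}
Suppose that \eqref{eq:cb} holds with $A=\Lambda$ or $A=\cone$. Define
\[
\varphi_0(\xi)=\sup_{\gamma\in\Gamma}
\bigl(\la\tau_\gamma,\xi\ra-C|\xi|_{\gamma o}\bigr)
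\]
on $A$, and $\varphi_0=+\infty$ outside $A$. Then $\varphi_0$ is an equivariant null
support function, and
\begin{equation}\label{eq:phi0}
|\varphi_0(\xi)-\la\tau_\gamma,\xi\ra|\leq C|\xi|_{\gamma o}
\qquad\text{for all }\gamma\in\Gamma,\ \xi\in A~.
\end{equation}
\end{lemma}

\begin{proof}
On the closed invariant set $A$, the function $\varphi_0$ is the support function of
the $\Gamma_\tau$-orbit of the point $Co$. So it is lower semi-continuous and
equivariant. The term $\gamma=1$ gives $\varphi_0(\xi)\geq-C|\xi|_o$, and
\eqref{eq:cb} gives $\varphi_0(\xi)\leq C|\xi|_o$. Applying these bounds to
$\gamma^{-1}\xi$ and using \eqref{eq:equiv}, we get \eqref{eq:phi0}.
\end{proof}

\subsection{Cusps}\label{sub:cusps}

Let $p$ be a parabolic vector and let $P$ be its stabilizer. Choose $q\in\cone$ with
$\la p,q\ra=-1$, and let $E$ be the Euclidean space $\{p,q\}^\perp$. Each ray of
$\cone$ other than that of $p$ contains exactly one vector
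\[
\xi(x)=q+x+\tfrac12|x|^2p~,\qquad x\in E~.
\]
The group $P$ acts on $E$ as a discrete group of Euclidean isometries, through
$\gamma\xi(x)=\xi(\gamma x)$. At the point $o'=(p+q)/\sqrt2$ of $\Hy^d$ we have
$\sqrt2\,|\xi(x)|_{o'}=1+|x|^2/2$. By \eqref{eq:harnack} there is $C$ with
\begin{equation}\label{eq:size}
C^{-1}(1+|x|^2)\leq|\xi(x)|_o\leq C(1+|x|^2)~.
\end{equation}

By Bieberbach's theorem \cite[\S5.4]{Rat06}, $P$ preserves an affine subspace $V$ of
$E$ whose dimension is the rank $k$, and a subgroup $P_0\cong\Z^k$ of finite index
acts faithfully on $V$ as a lattice of translations $v\mapsto v+t_\gamma$. We choose
$q$ so that $0\in V$. Then $\gamma0=t_\gamma$ and $|\gamma x-t_\gamma|=|x|$ for
$\gamma\in P_0$ and $x\in E$.

For $\gamma\in P$ put
\[
f_\gamma(x)=\la\tau_\gamma,\xi(\gamma x)\ra=\la\gamma^{-1}\tau_\gamma,\xi(x)\ra~,
\qquad a_\gamma=\la\tau_\gamma,p\ra~.
\]
The function $f_\gamma$ is the sum of $\frac12a_\gamma|x|^2$ and of an affine
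function. The map $a:P\to\R$ is a homomorphism, and it vanishes if $\tau$ is a
coboundary. The cocycle relation becomes
\begin{equation}\label{eq:cocf}
f_{\gamma\delta}(x)=f_\gamma(\delta x)+f_\delta(x)~,
\end{equation}
and an equivariant function satisfies
\begin{equation}\label{eq:equivf}
\varphi(\xi(\gamma x))=\varphi(\xi(x))+f_\gamma(x)~.
\end{equation}

\begin{lemma}\label{lem:a}
We have $a=0$ if $k\geq2$. For any $k$, we have $a=0$ if $\Gamma_\tau$ preserves a
regular domain.
\end{lemma}

\begin{proof}
As $P_0$ has finite index, it suffices to prove that $a$ vanishes on $P_0$. For
$\gamma,\delta\in P_0$ and $v\in V$, the equality $\gamma\delta=\delta\gamma$ and
\eqref{eq:cocf} give
\[
f_\gamma(v+t_\delta)-f_\gamma(v)=f_\delta(v+t_\gamma)-f_\delta(v)~.
\]
The terms of degree one in $v$ yield $a_\gamma t_\delta=a_\delta t_\gamma$. If
$k\geq2$ and $\gamma\neq1$, we can take $t_\delta$ independent of $t_\gamma$, and so
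$a_\gamma=0$.

Now suppose that there is an invariant regular domain. Up to changing the sign of
$\tau$, it is a future one. Its null support function $\varphi$ is finite at some
$\xi(x)$. If $a\neq0$, take $\gamma\in P_0$ with $a_\gamma<0$. Since
$\gamma^jx=jt_\gamma+O(1)$,
\[
\varphi(\xi(\gamma^nx))=\varphi(\xi(x))+\sum_{j=0}^{n-1}f_\gamma(\gamma^jx)
=\tfrac16a_\gamma|t_\gamma|^2n^3+O(n^2)~.
\]
But \eqref{eq:lower} and \eqref{eq:size} bound the left-hand side from below by
$-Cn^2$.
\end{proof}

\begin{lemma}\label{lem:cuspbound}
If $a=0$, then \eqref{eq:cb} holds, with some constant, for all $\gamma\in P$ and
$\xi\in\cone$.
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set of $P$, and let $\gamma=\sigma_n\cdots\sigma_1$
be a shortest word. As $P$ acts properly and cocompactly on $V$,
\[
n\leq C(1+|\gamma0|)\leq C(1+|x|+|\gamma x|)\qquad\text{for every }x\in E~.
\]
By \eqref{eq:cocf}, $f_\gamma(x)=\sum_jf_{\sigma_j}(\sigma_{j-1}\cdots\sigma_1x)$. The
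functions $f_{\sigma_j}$ are affine, and their arguments have norm at most $|x|+Cn$.
Hence
\begin{equation}\label{eq:word}
|\nabla f_\gamma|\leq Cn~,\qquad|f_\gamma(x)|\leq Cn(1+|x|+n)~.
\end{equation}
It follows that $|f_\gamma(x)|\leq C'(1+|x|^2+|\gamma x|^2)$.

For $\eta=\xi(\gamma x)$ we have $\la\tau_\gamma,\eta\ra=f_\gamma(x)$ and
$|\eta|_{\gamma o}=|\xi(x)|_o$. So \eqref{eq:size} gives \eqref{eq:cb} on every ray
but that of $p$. On that ray the left-hand side of \eqref{eq:cb} is zero.
\end{proof}

Still assuming $a=0$, we now define the endomorphism $Q$. For $\gamma\in P_0$ write
the restriction of $f_\gamma$ to $V$ as $\la b_\gamma,\cdot\ra+c_\gamma$, with
$b_\gamma\in V$. By \eqref{eq:cocf},
\[
b_{\gamma\delta}=b_\gamma+b_\delta~,\qquad
c_{\gamma\delta}=c_\gamma+c_\delta+\la b_\gamma,t_\delta\ra~.
\]
So $b_\gamma=Qt_\gamma$ for a linear map $Q:V\to V$, which is symmetric because $P_0$
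is abelian. Moreover $c_\gamma-\frac12\la Qt_\gamma,t_\gamma\ra$ is additive in
$\gamma$, hence linear in $t_\gamma$. With the first inequality of \eqref{eq:word},
this shows that
\begin{equation}\label{eq:quad}
f_\gamma(y)=\tfrac12\la Qt_\gamma,t_\gamma\ra+O(1+|t_\gamma|)~,
\end{equation}
uniformly for $\gamma\in P_0$ and for $y$ in a compact subset of $E$. Let
$\lambda^-$ and $\lambda^+$ be the least and the greatest eigenvalue of $Q$.

\begin{lemma}\label{lem:cluster}
Let $\Gamma$ be geometrically finite and let $a=0$. Let $\varphi:\Lambda\to\R$ be
equivariant, with $|\varphi(\xi)|\leq C|\xi|_o$. The cluster values of $\varphi(\eta)$
as $\eta\to p$ in $\Lambda\setminus\R p$ form the interval $[\lambda^-,\lambda^+]$.
Each of them is reached along a sequence of conical vectors.
\end{lemma}

\begin{proof}
Let $\eta_n=\rho_n\xi(x_n)\in\Lambda$ tend to $p$. Taking products with $p$ and $q$, we
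get $\rho_n\to0$ and $\rho_n|x_n|^2\to2$. By (G2), $x_n=\gamma_ny_n$ with
$\gamma_n\in P_0$ and $(y_n)$ bounded. Put $t_n=t_{\gamma_n}$, so that
$x_n=t_n+O(1)$. Then \eqref{eq:equivf} and \eqref{eq:quad} give
\[
\varphi(\eta_n)=\frac{\la Qt_n,t_n\ra}{|t_n|^2}+o(1)~.
\]
So the cluster values lie in $[\lambda^-,\lambda^+]$. Conversely, we can take
$y_n=y$ with $\xi(y)$ conical, and choose $\gamma_n$ so that $|t_n|\to\infty$ and
$t_n/|t_n|$ tends to any given unit vector of $V$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Let $\Gamma$ be geometrically finite. If $\tau$ satisfies condition (4) of
Theorem~\ref{thm:main}, then it is causally bounded on $\cone$.
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma$ set
\[
\|\gamma\|=\sup_{\xi\in\cone}
\frac{|\la\tau_\gamma,\xi\ra|}{|\xi|_o+|\xi|_{\gamma o}}<+\infty~.
\]
We must bound $\|\cdot\|$ on $\Gamma$. By the hypothesis and Lemma~\ref{lem:a}, we
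have $a=0$ at every cusp. So Lemma~\ref{lem:cuspbound} bounds $\|\cdot\|$ on each
$P_i$. Since $\tau_\beta-\tau_\alpha=\alpha\tau_{\alpha^{-1}\beta}$, we also have
\begin{equation}\label{eq:step}
|\la\tau_\beta-\tau_\alpha,\xi\ra|\leq
\|\alpha^{-1}\beta\|\,\bigl(|\xi|_{\alpha o}+|\xi|_{\beta o}\bigr)~.
\end{equation}

By (G3) there is $R$ such that each point of $X$ is within distance $R$ of the orbit
of $o$. The horoballs of (G3) are disjoint, so only finitely many of them come within
distance $R+1$ of $o$. Let $F\subset\Gamma$ be a finite symmetric set such that each
of these horoballs has the form $\alpha B_i$ with $\alpha\in F$, and such that $F$
contains every element moving $o$ by at most $2R+1$. Put
\[
\mathcal S=F\cup FP_1F\cup\dots\cup FP_rF~.
\]

\emph{Fact 1: $\|\cdot\|$ is bounded on $\mathcal S$, by a constant $K$.}
Let $K_0$ be a bound on $F\cup P_1\cup\dots\cup P_r$. Let $\sigma=\alpha\delta\beta$
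with $\alpha,\beta\in F$ and $\delta\in P_i$. Applying \eqref{eq:step} along the
sequence $1,\alpha,\alpha\delta,\sigma$, we find
\[
|\la\tau_\sigma,\xi\ra|\leq K_0\bigl(|\xi|_o+2|\xi|_{\alpha o}
+2|\xi|_{\alpha\delta o}+|\xi|_{\sigma o}\bigr)~.
\]
The distances from $o$ to $\alpha o$ and from $\alpha\delta o$ to $\sigma o$ are
bounded in terms of $F$. The claim follows from \eqref{eq:harnack}. \qd

Now let $\gamma\neq1$, and let $c:[0,T]\to\mathcal C$ be the unit speed geodesic from
$o$ to $\gamma o$. Put $T_0=0$. As long as $T_j<T$, let $T_{j+1}$ be the least
$t\in[\min(T_j+1,T),T]$ with $c(t)\in X$. This gives times $0=T_0<\dots<T_n=T$, and
all the gaps but the last are at least $1$. Choose $\gamma_j\in\Gamma$ with
$\operatorname{dist}(\gamma_jo,c(T_j))\leq R$, taking $\gamma_0=1$ and
$\gamma_n=\gamma$.

\emph{Fact 2: $\gamma_j^{-1}\gamma_{j+1}\in\mathcal S$ for every $j$.}
If $T_{j+1}\leq T_j+1$, this element moves $o$ by at most $2R+1$, so it lies in $F$.
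Otherwise the connected set $c([T_j+1,T_{j+1}))$ avoids $X$, so it lies in a single
horoball $B$ of the family. Both $\gamma_jo$ and $\gamma_{j+1}o$ are within distance
$R+1$ of $B$. Hence $\gamma_j^{-1}B=\alpha B_i$ and $\gamma_{j+1}^{-1}B=\beta B_i$,
with $\alpha,\beta\in F$ and with the same index $i$. Then
$\alpha^{-1}\gamma_j^{-1}\gamma_{j+1}\beta$ preserves $B_i$, so it belongs to
$P_i$. \qd

By the two facts, \eqref{eq:step} and \eqref{eq:harnack},
\[
|\la\tau_\gamma,\xi\ra|\leq2K\sum_{j=0}^n|\xi|_{\gamma_jo}
\leq2Ke^R\sum_{j=0}^n|\xi|_{c(T_j)}~.
\]
The spacing of the $T_j$ gives $\sum_je^{T_j}\leq3e^T$ and $\sum_je^{-T_j}\leq3$. By
\eqref{eq:exp},
\[
\sum_{j=0}^n|\xi|_{c(T_j)}\leq3\,(A_+e^T+A_-)
\leq3\,\bigl(|\xi|_{\gamma o}+|\xi|_o\bigr)~.
\]
Therefore $\|\gamma\|\leq6Ke^R$.
\end{proof}

\subsection{Support functions at conical vectors}

\begin{lemma}\label{lem:conical}
Let $\Gamma$ be geometrically finite, let $\tau$ be causally bounded on $\cone$, and
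let $\varphi_0:\cone\to\R$ be given by Lemma~\ref{lem:phi0}. Let $\xi$ be conical.
Then $\varphi_0$ is continuous at $\xi$, and every equivariant null support function
$\varphi$ satisfies $\varphi(\xi)=\varphi_0(\xi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi0}, the oscillation of $\varphi_0$ at $\xi$ is at most
$2C|\xi|_{\gamma o}$ for every $\gamma$. It is zero because $m(\xi)=0$.

The function $\psi=\varphi-\varphi_0$ is $\Gamma$-invariant. By \eqref{eq:lower} and
\eqref{eq:phi0} we have $\psi\geq-C'|\cdot|_o$, so $\psi\geq-C'm$ by invariance. In
particular $\psi(\xi)\geq0$.

For the other inequality, take non-proportional $\eta_1,\eta_2\in\cone$ at which
$\varphi$ is finite. Their sum is time-like and $\xi\in\Lambda$. So there are
$\gamma_n\in\Gamma$ and $\rho_n\to+\infty$ with
$\gamma_n(\eta_1+\eta_2)/\rho_n\to\xi$. Along a subsequence, the two sequences
$\gamma_n\eta_i/\rho_n$ converge in the closed future cone. Their limits add up to the
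light-like vector $\xi$, so both are multiples of $\xi$. We may assume that
$\gamma_n\eta_1/\rho_n\to c\,\xi$ with $c>0$. Then
\[
\varphi(c\,\xi)\leq\liminf_n
\Bigl(\varphi_0(\gamma_n\eta_1/\rho_n)+\psi(\eta_1)/\rho_n\Bigr)
=\varphi_0(c\,\xi)~.\qedhere
\]
\end{proof}

We define $g_\tau$ as the restriction of $\varphi_0$ to the conical vectors. By
\eqref{eq:phi0}, $g_\tau(\xi)$ is the limit of $\la\tau_\gamma,\xi\ra$ as
$|\xi|_{\gamma o}\to0$.

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:main} shows that (4) implies (5). Lemmas~\ref{lem:phi0}
and~\ref{lem:dict}, applied to $\tau$ and to $-\tau$, show that (5) implies (1) and
(2). Each of (1) and (2) implies (3), by Corollary~\ref{cor:quotient}. If (3) holds,
then $\Gamma_\tau$ preserves an entire space-like hypersurface by
Proposition~\ref{prop:dev}, hence a regular domain by Lemma~\ref{lem:entire}. Then (4)
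follows from Lemma~\ref{lem:a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\tau$ is causally bounded on $\Lambda$, apply Lemma~\ref{lem:phi0} to $\tau$ and
to $-\tau$.

Conversely, let $\varphi$ and $\varphi'$ be null support functions that are
equivariant for $\tau$ and for $-\tau$ respectively. Let $\xi$ be an attracting
eigenvector of a loxodromic element. The function $\varphi+\varphi'$ is
$\Gamma$-invariant and homogeneous, and it is finite at $\xi$ by
Lemma~\ref{lem:loxfinite}. So it vanishes at $\xi$. Applying \eqref{eq:lower} to both
functions, we get $|\varphi(\xi)|\leq C|\xi|_o$, with $C$ independent of $\xi$. For any
$\gamma\in\Gamma$ the vector $\gamma^{-1}\xi$ is of the same kind, so
\[
|\la\tau_\gamma,\xi\ra|=|\varphi(\xi)-\varphi(\gamma^{-1}\xi)|
\leq C\bigl(|\xi|_o+|\xi|_{\gamma o}\bigr)~.
\]
This extends to all $\xi\in\Lambda$ by density.
\end{proof}

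\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Part (a) is Lemma~\ref{lem:conical}. Part (b) is Lemma~\ref{lem:cluster} applied to
$\varphi_0$.

By (a) and (G1), an equivariant null support function is determined by its restriction
to $\ord$ and by its values at the $p_i$. These data satisfy \eqref{eq:compat}, by (b)
and lower semi-continuity.

Conversely, let $(f,s_1,\dots,s_r)$ be given. Define $\varphi$ to be $f$ on $\ord$ and
$g_\tau$ on the conical vectors, and set
\[
\varphi(\gamma p_i)=s_i+\la\tau_\gamma,\gamma p_i\ra~.
\]
This is well defined because $a=0$ at every cusp, and $\varphi$ is equivariant. It
remains to prove that it is lower semi-continuous. Let $\psi=\varphi-\varphi_0$, which
is $\Gamma$-invariant.

\emph{Fact: there is $C$ such that $|\psi|\leq Cm$ on $\Lambda$ and $\psi\geq-Cm$ on
$\ord$.}
The function $\psi$ vanishes at the conical vectors. On the parabolic vectors, $\psi/m$
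takes finitely many values. This proves the first bound.

The set $Z=\{\xi\in\cone : |\xi|_o=1,\ m(\xi)\geq\frac12\}$ is compact and contains no
conical vector. Near each point of $Z$, the function $f$ is bounded from below. At a
point of $\ord$ this holds by semi-continuity, and at a parabolic vector it holds by
\eqref{eq:compat} and equivariance. So $\psi\geq-C'$ on $Z\cap\ord$, for some $C'>0$.
Given $\xi\in\ord$, choose $\gamma$ with $|\gamma^{-1}\xi|_o\leq2m(\xi)$. Then
$\gamma^{-1}\xi/|\gamma^{-1}\xi|_o$ lies in $Z$, and so
$\psi(\xi)=\psi(\gamma^{-1}\xi)\geq-2C'm(\xi)$. \qd

On the open set $\ord$, the function $\varphi$ is lower semi-continuous by assumption.
At a conical vector, it touches from above the lower semi-continuous function
$\varphi_0-Cm$. So it is lower semi-continuous there too.

By equivariance and homogeneity, only the points $p_i$ are left. By the Fact,
Lemma~\ref{lem:cluster} applies to $\varphi|_\Lambda$. So the lower limit of $\varphi$
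at $p_i$ along $\Lambda\setminus\R p_i$ is $\lambda_i^-\geq s_i$. Along $\ord$ it is at
least $s_i$ by \eqref{eq:compat}, and along the ray of $p_i$ it equals $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spacetimes}]
The first claim is Corollary~\ref{cor:quotient}. Note that cohomologous cocycles give
domains that differ by a translation.

Let $M$ be a Cauchy-complete flat space-time whose linear holonomy is an isomorphism
onto $\Gamma$. Its holonomy group is some $\Gamma_\tau$, and $\tau$ is admissible by
Theorem~\ref{thm:main}. By Proposition~\ref{prop:dev} and Lemma~\ref{lem:entire}, the
universal cover of $M$ embeds equivariantly in an invariant regular domain. By
Theorem~\ref{thm:domains}, this domain lies in $\Omega_\tau^+$ or in $\Omega_\tau^-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The manifold $\Hy^3/\Gamma$ is the interior of a compact orientable aspherical manifold
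$W$ with non-empty boundary. The boundary consists of $r_2$ tori and of surfaces of
genus at least two. On the latter, the cusps of rank one correspond to disjoint,
essential, pairwise non-isotopic simple closed curves \cite{Mar74}. Since
$\chi(\partial W)=2\chi$, we get $r_1\leq-3\chi$ and $-\chi+r_2>0$.

We now use the standard duality argument, as in \cite{Sca02}. All cohomology groups
have coefficients in $\R^{3,1}$, which is a self-dual module. For a component $S$ of
$\partial W$, Poincar\'e duality gives
\[
\dim H^1(S)=-4\chi(S)+2\dim H^0(S)~.
\]
If $S$ is a torus, then $H^0(S)$ contains the parabolic vector. By
Poincar\'e--Lefschetz duality, the image of $H^1(W)\to H^1(\partial W)$ has half the
dimension of $H^1(\partial W)$. Hence $\dim H^1(\Gamma,\R^{3,1})\geq-4\chi+r_2$. By
Theorem~\ref{thm:main}, the subspace $\adm(\Gamma)$ is defined by $r_1$ linear
equations.
\end{proof}

\subsection{Examples}\label{sub:example}

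Fix $1\leq k\leq d-1$ and keep the notation of Section~\ref{sub:cusps}. Let $P$ act on
$E$ by the translations of a lattice in a $k$-dimensional subspace $V$. Take a
loxodromic element whose two fixed points lie in the interior of a fundamental
polyhedron of $P$ in $E$, and let $h$ be a large power of it. By Klein's combination
theorem, $P$ and $h$ generate a discrete free product $\Gamma=P*\la h\ra$. It has a
fundamental polyhedron with finitely many sides, so it is geometrically finite. It has
infinite covolume and one cusp, of rank $k$. Every cocycle on $P$ extends to $\Gamma$,
and $\tau_h$ can be chosen freely.

If $k=1$, the value of $\tau$ on the generator of $P$ is arbitrary. So condition (4) is
not vacuous, and $\adm(\Gamma)$ is a hyperplane of $H^1(\Gamma,\mink)$.

If $k\geq2$, every cocycle is admissible. For any symmetric endomorphism $Q$ of $V$,
the affine functions
\[
f_\gamma(x)=\la Qt_\gamma,x\ra+\tfrac12\la Qt_\gamma,t_\gamma\ra~,\qquad\gamma\in P~,
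\]
satisfy \eqref{eq:cocf}. So they come from a cocycle on $P$, which we extend to
$\Gamma$. Suppose that $Q$ is not a multiple of the identity. By
Theorem~\ref{thm:domains}, $g_\tau$ has no limit at $p$. Hence \emph{there is no
continuous equivariant real function on $\Lambda$}: extended by $+\infty$, such a
function would be a null support function, so it would agree with $g_\tau$ at the
conical vectors.

The domains $\Omega_\tau^+$ and $\Omega_\tau^-$ nevertheless exist. They have the same
light-like support plane in each conical direction. In the direction of $p$ they are
separated by the slab
\[
\{z\in\mink : \lambda^-\leq\la z,p\ra\leq\lambda^+\}~.
\]

\end{document}
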